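\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmM}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\uc}{\mathbb{S}}
\newcommand{\cdisk}{\overline{\mathbb{D}}}
\newcommand{\md}{\mathcal{MD}_3}
\newcommand{\ta}{\mathrm{Tag}}
\newcommand{\cml}{\mathrm{CML}}
\newcommand{\ch}{\mathrm{CH}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\0}{\varnothing}

\begin{document}

\title[Mixed tags and preperiodic chords]{Mixed tags of cubic dendritic polynomials\\ via preperiodic chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokh, Oversteegen, Ptacek and Timorin attached a subset of the closed bidisk,
the mixed tag, to each critically marked cubic polynomial with connected Julia
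set and only repelling cycles. They proved that two tags are equal or disjoint,
and that tagging is a continuous map to the resulting quotient space. We give a
short proof of this theorem and of the upper semicontinuity of the partition
into tags. The main step shows that a (pre)periodic chord of a lamination, whose
orbit avoids the critical values, survives in every lamination whose tag comes
close enough to the original tag.
\end{abstract}

\maketitle

\section{Introduction}

Thurston \cite{thu85} modeled the Mandelbrot set by recording, for a quadratic
polynomial, the external angles that correspond to its critical value. The
convex hulls of these sets of angles do not cross, so they can be collapsed to
points. The cubic connectedness locus is much less well understood, but there is
a model of the same kind for its \emph{dendritic} polynomials, those with
connected Julia set and all cycles repelling. This model is due to Blokh,
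Oversteegen, Ptacek and Timorin \cite{bopt14}. Our purpose is to simplify the
proof of their theorem.

\subsection{Tags of dendritic cubic polynomials}
All polynomials below are cubic, monic and centered, so that external angles are
well defined. Identify the boundary $\uc$ of the closed unit disk $\cdisk$ with
$\mathbb R/\mathbb Z$, and write $\ch$ for the convex hull. Kiwi \cite{kiw04}
associated to a dendritic polynomial $P$ an equivalence relation $\sim_P$ on
$\uc$ with finite classes, and to each point $z$ of the Julia set $J(P)$ a class
$\g_P(z)$; see Theorem~\ref{t:kiwi}.

Let $\md$ be the space of triples $(P,\om_1,\om_2)$, where $P$ is dendritic and
$\om_1,\om_2$ are its critical points, listed with multiplicity. We denote a
triple simply by $P$. The \emph{co-critical point} $\om_1^*=-2\om_1$ is the
remaining root of $P(z)-P(\om_1)=(z-\om_1)^2(z-\om_1^*)$. Put
\[
A_P=\g_P(\om_1^*),\qquad B_P=\g_P(P(\om_2)),\qquad
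\ta(P)=\ch(A_P)\times\ch(B_P).
\]
The set $\ta(P)\subset\cdisk\times\cdisk$ is the \emph{mixed tag} of $P$. Once
the tags are known to partition their union, we let $\cml$ be the quotient of
this union in which each tag becomes a point.

\begin{thmM}[\cite{bopt14,bopt19}]
Any two mixed tags of elements of $\md$ are either equal or disjoint. The
partition into tags is upper semicontinuous, $\cml$ is separable and metrizable,
and $\ta:\md\to\cml$ is continuous.
\end{thmM}

\subsection{Previous work}
The theorem appeared in \cite{bopt14} and in the note \cite{bopt17}. The
published proof \cite{bopt19} rests on the theory of linked geodesic laminations
developed in the memoir \cite{bopt20}. In that approach one inserts critical
quadrilaterals into two laminations whose tags meet and checks, case by case,
that the quadrilaterals are linked. An analysis of the orbits of crossing leaves
(accordions) then shows that the laminations have the same perfect part. Upper
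semicontinuity requires comparing dendritic laminations with limit laminations,
which need not be dendritic. We know of no shorter proof in the literature. For
later work on the whole cubic connectedness locus see \cite{botw25,bot26}.

Several of our ideas come from these sources. The device of choosing new
critical chords at every iterate is the \emph{smart criticality} of
\cite{bopt14}. Monotone orbits of crossing chords are played against expansion
in \cite{bopt14,bopt15}, as they are in our Lemma~\ref{l:smart}. Continuity is
deduced in \cite{bopt14} from approximation by (pre)periodic leaves and the
stability of rays, and we do the same. The proof of Lemma~\ref{l:dense} follows
the outline of that approximation, with a fixed point argument adapted from
\cite[Chapter 7]{bfmot13}. Critical portraits and their sectors are standard
tools; see \cite{kiw05}.

\subsection{Overview of the method}
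We compare two laminations only along one (pre)periodic chord at a time. Let
$\ell$ be such a chord of $\sim_P$, with orbit avoiding the critical values.
Looking at the six preimages of the endpoints of its image, we show that $\ell$
misses some critical portrait of $Q$ whenever $\ta(Q)$ comes near $\ta(P)$
(Lemma~\ref{l:near}). This step replaces the linkage of quadrilaterals. Since
$\ell$ has finitely many images, one neighborhood of $\ta(P)$ serves for all of
them, and a monotonicity argument shows that $\ell$ is a chord of $\sim_Q$
(Lemma~\ref{l:smart}). This step replaces accordions and perfect parts.

Thus $\ell$ persists when the tag is perturbed, just as it does when the
polynomial is perturbed. Such chords separate the classes of $\sim_P$, so
disjointness, upper semicontinuity and continuity all follow from one argument.
No limit laminations are needed.

Apart from textbook material, we quote three results about individual
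polynomials, Theorems~\ref{t:kiwi}--\ref{t:stable}. All three are also used in
\cite{bopt14}. We use no result of \cite{bopt14,bopt19,bopt20}.

\subsection{Organization of the paper}
Section~\ref{s:lam} concerns the lamination of a single polynomial.
Section~\ref{s:pers} proves the persistence of chords, and Section~\ref{s:main}
deduces the Main Theorem.

\section{Dendritic laminations and their properties}\label{s:lam}

\subsection{Basic definitions and known results}
Let $\si(t)=3t$ on $\uc$. Arcs $(s,t)$ of $\uc$ are positively oriented, and
chords $\ol{st}$ are closed segments. The \emph{holes} of a finite set
$\g\subset\uc$ are the components of $\uc\sm\g$. The external ray of $P$ with
angle $t$ is $R_P(t)$.

\begin{thm}[Kiwi \cite{kiw04}]\label{t:kiwi}
A dendritic polynomial $P$ determines a $\si$-invariant lamination $\sim_P$. In
particular, $\sim_P$ is a closed equivalence relation on $\uc$, its classes are
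finite and have pairwise disjoint convex hulls, and $\si$ maps each class onto a
class. The quotient $X_P=\uc/{\sim_P}$ is a dendrite. There is a continuous
surjection $\g_P:J(P)\to X_P$ with connected fibers that semiconjugates $P$ to
the map $f_P$ induced by $\si$. It sends the impression of $R_P(t)$ to the class
of $t$, and it is injective on the set of (pre)periodic points.
\end{thm}

\begin{thm}[Blokh--Levin \cite{bl02}]\label{t:wander}
For every non-degenerate continuum $I\subset X_P$ there are $m\ge0$ and $k\ge1$
with $f_P^m(I)\cap f_P^{m+k}(I)\ne\0$.
\end{thm}

\begin{thm}[Douady--Hubbard \cite{dh}; see also \cite{gm93}]\label{t:stable}
Let a rational ray $R_P(x)$ land at a point $\zeta$ that eventually maps to a
repelling cycle and whose orbit contains no critical point. For $Q$ near $P$,
the ray $R_Q(x)$ lands at the analytic continuation of the (pre)periodic point
$\zeta$. The closed ray, parameterized by potential, depends continuously on
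$Q$, uniformly in the spherical metric.
\end{thm}

We regard points of $X_P$ as classes. The holes of a class $u$ project to
disjoint connected open sets, which are therefore the components of
$X_P\sm\{u\}$. So if $u$ is an interior point of the arc $[p,q]\subset X_P$,
then $p$ and $q$ lie in different holes of $u$. We also use that a subcontinuum
of a dendrite is a dendrite, that intersections of subcontinua of a dendrite are
connected, and that dendrites have the fixed point property
\cite[Chapter X]{nad92}.

A class is (pre)periodic if and only if it contains a rational angle, and then
all its angles are rational. Their rays land at (pre)periodic points of one
fiber, hence at a single point. Consequently \cite[\S18]{mil06},
\begin{equation}\label{e:period}
\text{all angles of a (pre)periodic class have the same eventual period.}
\end{equation}
It also follows that each iterate of $f_P$ has finitely many fixed points, since
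the same is true for $P$.

\subsection{Critical classes and critical portraits}
Call $C_i=\g_P(\om_i)$, $i=1,2$, the \emph{critical classes} of $P\in\md$. Thus
$\si(C_1)=\si(A_P)$ and $\si(C_2)=B_P$. The map $\si$ is $k$-to-one on a class
whose fiber contains $k-1$ critical points, counted with multiplicity. (This is
the usual Riemann--Hurwitz count: pull back a thin Jordan disk around the image
fiber, and count the preimages of the tail of a ray.) Hence $\si$ is injective
on non-critical classes, and there are two possibilities:
\begin{itemize}
\item $C_1=C_2=A_P=\si^{-1}(B_P)$;
\item $C_1\ne C_2$, the map $\si$ is two-to-one on both, and $A_P$ is the
complement of $C_1$ in $\si^{-1}(\si(C_1))$.
\end{itemize}

For $a\in\uc$, let $c(a)$ be the chord joining $a+\frac13$ to $a+\frac23$. Given
also $b\in\uc$, let $w$ be the $\si$-preimage of $b$ in $[a+\frac13,a+\frac23)$,
and set
\[
\Theta(a,b)=c(a)\cup c(w).
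\]
These two chords are distinct and do not cross, and their endpoints map to
$\si(a)$ and $b$. The set $\cdisk\sm\Theta(a,b)$ has three components, whose
intersections with $\uc$ we call \emph{sectors}. A sector consists of one or two
open arcs of total length $\frac13$, and \emph{on a sector $\si$ is injective
and preserves the circular order}. A \emph{critical portrait of $P$} is a set
$\Theta(a,b)$ with $a\in A_P$ and $b\in B_P$.

\begin{lem}\label{l:portrait}
Let $a\in A_P$ and $b\in B_P$.
\begin{enumerate}
\item We have $\Theta(a,b)\subset\ch(C_1)\cup\ch(C_2)$.
\item If a closed arc $E\subset\uc$ contains $\si(A_P)$ but not $b$, then $A_P$
lies in one component of $\si^{-1}(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $C_1=C_2$, then (1) is clear and (2) is vacuous. Otherwise let $w$ be the
preimage of $b$ outside $C_2$. The chords $c(a)\subset\ch(C_1)$ and
$c(w)\subset\ch(C_2)$ are disjoint. This means that
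$w\in(a+\frac13,a+\frac23)$, which gives (1). Equivalently,
$a\in(w+\frac13,w+\frac23)$. The latter arc does not depend on $a\in A_P$ and
maps homeomorphically onto $\uc\sm\{b\}$, which gives (2).
\end{proof}

\subsection{Regular chords}

\begin{dfn}
A chord $\ol{xy}$ with rational endpoints $x\ne y$ is \emph{regular for $P$} if
$x\sim_P y$ and the orbit of $x$ avoids $\si(A_P)\cup B_P$. Its \emph{period} is
the eventual period of $x$.
\end{dfn}

The class of a regular chord never maps to a critical class. Hence the forward
images $\ol{\si^n(x)\si^n(y)}$ are again regular chords, and there are finitely
many of them. The next lemma supplies regular chords.

\begin{lem}\label{l:dense}
If $F\subset X_P$ is finite, then every non-degenerate arc $I\subset X_P$
contains a (pre)periodic point whose orbit avoids $F$.
\end{lem}

\begin{proof}
Write $f=f_P$, and let $F_0$ be the finite set of periodic points in the forward
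orbit of $F$. It suffices to find a periodic point outside $F_0$ in a forward
image of $I$. Take $m,k$ from Theorem~\ref{t:wander}. The set
$T=\bigcup_{j\ge0}f^{m+jk}(I)$ is connected, and its closure $K$ is an
$f^k$-invariant dendrite, non-degenerate because $f$ is finite-to-one. Suppose
that all periodic points of $T$ belong to $F_0$. Choose a multiple $N$ of $k$
such that $\tau=\si^N$ fixes all angles of all classes in $F_0$. Put $h=f^N$,
and choose $q\in K$ with $h(q)\ne q$ and an angle $\beta$ of $q$.

\smallskip
\noindent\textbf{Claim.} \emph{For each fixed point $p\in K$ of $h$ there is a
point $u_p\in(p,q)$ such that $h(u_p)$ is not in the component $O_p$ of
$X_P\sm\{u_p\}$ containing $p$.}
\smallskip

Let $(\alpha,\alpha')$ be the hole of $p$ containing $\beta$. Any class
$u\in(p,q)$ lies in this hole and has angles on both sides of $\beta$. Let $s$
be its first angle after $\alpha$. Since $\sim_P$ is closed, $s\to\alpha$ as
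$u\to p$. Take $u$ close to $p$. Then the angle $\tau(s)$ of $h(u)$ lies in the
hole of $p$ that starts at $\tau(\alpha)$.

We have $\tau(\alpha)=\alpha$. If $p\in T$, this holds by the choice of $N$. If
$p\notin T$, then $K\sm\{p\}$ is connected, so $h(u)$ and $q$ lie in the same
hole of $p$, and again $\tau(\alpha)=\alpha$. It follows that
$\tau(s)\in(s,\beta)$. The hole of $u$ containing $p$ starts in
$(\beta,\alpha')$ and ends at $s$, so it does not contain $\tau(s)$. This proves
the Claim with $u_p=u$.

Remove the finitely many open sets $O_p$ from $K$. Each $X_P\sm O_p$ is a
continuum containing $q$, so what remains is a dendrite $K'$, and it contains no
fixed point of $h$. Let $r:K\to K'$ be the retraction sending each point to the
first point of $K'$ on the arc from it to $q$. The map $r\circ h$ has a fixed
point $u\in K'$. As $h(u)\ne u$, the half-open arc $[h(u),u)$ is disjoint from
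$K'$. Hence some $O_p$ contains points of this arc arbitrarily close to $u$.
Then $u=u_p$, and the connected set $[h(u),u)$ lies in $O_p$. This contradicts
the Claim.
\end{proof}

\begin{cor}\label{c:separate}
Let $\g$ be a class of $\sim_P$ and let $t\in\uc\sm\g$. There are two regular
chords of different periods, each of which separates $t$ from $\ch(\g)$ in
$\cdisk$.
\end{cor}

\begin{proof}
Take an arc $I\subset X_P$ strictly between $\g$ and the class of $t$. Apply
Lemma~\ref{l:dense} with $F=\{\si(A_P),B_P\}$. The resulting class has $\g$ and
$t$ in different holes. Joining the ends of the hole that contains $t$ gives the
first chord; let $k$ be its period. For the second chord, add to $F$ the classes
of the finitely many angles of period $k$, and repeat.
\end{proof}

\section{Persistence of regular chords}\label{s:pers}

\subsection{Smart criticality for one chord}

\begin{lem}\label{l:smart}
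Let $Q\in\md$, and let $x\ne y$ be rational angles. Suppose that, for each
$n\ge0$, the chord $\ell_n=\ol{\si^n(x)\si^n(y)}$ is disjoint from some critical
portrait $\Theta_n$ of $Q$. Then $x\sim_Q y$.
\end{lem}

\begin{proof}
Suppose not. Then uncountably many classes of $\sim_Q$ have $x$ and $y$ in
different holes, while only countably many classes are (pre)periodic or
eventually critical. So there are irrational angles $s\sim_Q t$ with $x<s<y<t$
in the circular order, whose class never maps to a critical class. By
Lemma~\ref{l:portrait}(1), the chords $e_j=\ol{\si^j(s)\si^j(t)}$ are disjoint
from all $\Theta_n$. Therefore,
\begin{equation}\label{e:cross}
\text{if $e_j$ crosses $\ell_n$, their endpoints lie in one sector of $\Theta_n$.}
\end{equation}
By induction, $\si^n(x)<\si^n(s)<\si^n(y)<\si^n(t)$ for all $n$.

Passing to forward images, we may assume that some $\tau=\si^k$ fixes $x$ and
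$y$. Then all points $s_j=\tau^j(s)$ lie in $(x,y)$, and $e_{n+jk}$ crosses
$\ell_{n+jk}=\ell_n$ for all $n,j\ge0$. By \eqref{e:cross}, the $\si^n$-image of
the set $\{x,s_0,s_1,\dots\}$ lies in one sector of $\Theta_n$, for every $n$.
Hence $\tau$ preserves the circular order on this set. It follows that the
sequence $s_j$ is monotone in $(x,y)$ and converges to a fixed point of $\tau$.
Since $\tau$ is expanding, the sequence is eventually constant. Thus $s$ is
rational, a contradiction.
\end{proof}

\subsection{Nearby tags}
We will use the fact that a finite subset of $\uc$ and a closed arc disjoint
from it have disjoint convex hulls.

\begin{lem}\label{l:near}
Let $\ell=\ol{xy}$ be regular for $P$. There is an open set
$W\subset\cdisk\times\cdisk$ containing $\ta(P)$ with the following property: if
$Q\in\md$ and $\ta(Q)\cap W\ne\0$, then $\ell$ is disjoint from some critical
portrait of $Q$.
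\end{lem}

\begin{proof}
The chord $\ol{\si(x)\si(y)}$ is disjoint from $\ch(B_P)$ and from
$\ch(\si(A_P))$. Of the two closed arcs with endpoints $\si(x),\si(y)$, let $E$
be the one that misses $B_P$. Then $\si(A_P)$ either lies in the interior of $E$
or misses $E$. The preimage of $E$ consists of three closed arcs
$E_j=E_0+\frac j3$, $j=0,1,2$, and $x,y$ are among their six endpoints.

Fix $a\in A_P$ and $b\in B_P$. By Lemma~\ref{l:portrait}(1), $\ell$ is disjoint
from $\Theta(a,b)$. We take $W=V\times(\cdisk\sm\ch(E))$, with an open set
$V\supset\ch(A_P)$ specified below. If $\ta(Q)$ meets $W$, then $\ch(A_Q)$ meets
$V$, and there is $b'\in B_Q\sm E$. It remains to find $a'\in A_Q$ such that
$\ell$ misses $\Theta(a',b')$.

\smallskip
(1) Suppose that $\si(A_P)\subset\operatorname{int}E$. By
Lemma~\ref{l:portrait}(2), we may number the arcs so that
$A_P\subset\operatorname{int}E_0$. Set
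$V=\cdisk\sm\ch(\uc\sm\operatorname{int}E_0)$. Then there is
$a'\in A_Q\cap\operatorname{int}E_0$. Both $c(a)$ and $c(a')$ join
$\operatorname{int}E_1$ to $\operatorname{int}E_2$. Since $b,b'\notin E$, the
preimages $w,w'$ that define $\Theta(a,b)$ and $\Theta(a',b')$ both lie in the
open arc $H$ between $E_1$ and $E_2$. So both $c(w)$ and $c(w')$ join
$H+\frac13$ to $H+\frac23$. None of these four open arcs contains $x$ or $y$.
Hence $\ell$ misses $\Theta(a',b')$, because it misses $\Theta(a,b)$.

\smallskip
(2) Suppose that $\si(A_P)\cap E=\0$. Then no $E_j$ contains an endpoint of
$\Theta(a,b)$. Number the arcs so that $x$ is an endpoint of $E_0$. The other
endpoint of $E_0$ and the point $y$ both lie in the sector of $x$, and both map
to $\si(y)$, so they coincide. Thus $\ell$ joins the ends of $E_0$. Set
$V=\cdisk\sm\bigcup_j\ch(E_j)$. Then $A_Q$ is not contained in any single $E_j$.
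Lemma~\ref{l:portrait}(2), applied to $Q$ and $b'$, gives $a'\in A_Q$ with
$\si(a')\notin E$. The portrait $\Theta(a',b')$ has no endpoint in $E_0$, and
hence misses $\ell$.
\end{proof}

\begin{cor}\label{c:persist}
If $\ol{xy}$ is regular for $P$, then $x\sim_Q y$ for all $Q\in\md$ whose tags
meet a sufficiently small neighborhood of $\ta(P)$.
\end{cor}

\begin{proof}
Intersect the sets $W$ given by Lemma~\ref{l:near} for $\ol{xy}$ and its
finitely many forward images, and apply Lemma~\ref{l:smart}.
\end{proof}

\section{Upper semicontinuous tags}\label{s:main}

\begin{thm}\label{t:usc}
Let $P,P_n\in\md$ satisfy one of the following conditions:
\begin{enumerate}
\item every neighborhood of $\ta(P)$ meets $\ta(P_n)$ for all large $n$;
\item $P_n\to P$ in $\md$.
\end{enumerate}
Then every neighborhood of $\ta(P)$ contains $\ta(P_n)$ for all large $n$.
\end{thm}

\begin{proof}
Let $(\g,\g_n)$ stand for either $(A_P,A_{P_n})$ or $(B_P,B_{P_n})$. It suffices
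to show that every limit point of a sequence $t_n\in\g_n$ belongs to $\g$.
Suppose that, along a subsequence, $t_n\to t\notin\g$. We will show that if a
chord $\ol{xy}$, regular for $P$, separates $t$ from $\ch(\g)$, then $x\in\g_n$
for all large $n$. By Corollary~\ref{c:separate}, the class $\g_n$ will then
contain rational angles of two different eventual periods, contrary to
\eqref{e:period}.

\smallskip
Assume (1). For large $n$, we have $x\sim_{P_n}y$ by Corollary~\ref{c:persist}.
The convex set $\ch(\g_n)$ contains $t_n$ and a point close to $\ch(\g)$, so it
meets $\ol{xy}$. Since distinct classes have disjoint convex hulls, $x\in\g_n$.

\smallskip
Assume (2). Then $\g=\g_P(z)$ and $\g_n=\g_{P_n}(z_n)$, where $z_n\to z$ are the
marked co-critical points or the marked critical values. The rays $R_P(x)$ and
$R_P(y)$ land at a common point, whose orbit contains no critical point. With
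this point and $\infty$ they form a Jordan curve $\Gamma$ in the sphere. The
union of the fiber of $z$ and a ray with angle in $\g$ is connected and disjoint
from $\Gamma$. Hence $\Gamma$ separates $z$ from $R_P(t)$.

By Theorem~\ref{t:stable}, for large $n$ the rays $R_{P_n}(x)$ and $R_{P_n}(y)$
land at a common point $\zeta_n$, and the Jordan curves $\Gamma_n$ they form
converge uniformly to $\Gamma$. The point of potential $1$ on $R_{P_n}(t_n)$
converges to the point of potential $1$ on $R_P(t)$. So, for large $n$, the
curve $\Gamma_n$ separates $z_n$ from $R_{P_n}(t_n)$. The union of this ray and
the fiber of $z_n$ is connected, because $t_n\in\g_n$, and therefore it meets
$\Gamma_n$. As $t_n\ne x,y$, it can do so only at $\zeta_n$. Thus $\zeta_n$ lies
in the fiber of $z_n$, and $x\in\g_n$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that $\ta(Q)$ meets $\ta(P)$. Case (1) of Theorem~\ref{t:usc}, with
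$P_n=Q$, gives $\ta(Q)\subset\ta(P)$. By symmetry, the two tags are equal.

Case (1) also shows that every open set $U\supset\ta(P)$ contains all tags that
meet a sufficiently small neighborhood of $\ta(P)$. This is upper
semicontinuity. An upper semicontinuous partition of a separable metric space
into compact sets has a separable metrizable quotient \cite[\S2]{dav86}, so
$\cml$ is separable and metrizable.

Finally, let $P_n\to P$, and take an open neighborhood of the point $\ta(P)$ in
$\cml$. Its preimage in the union of all tags is the intersection of that union
with an open set $U\supset\ta(P)$ of the bidisk. By case (2) of
Theorem~\ref{t:usc}, $\ta(P_n)\subset U$ for all large $n$. Hence
$\ta(P_n)\to\ta(P)$ in $\cml$, and $\ta$ is continuous.
\end{proof}

\begin{thebibliography}{BFMOT13}

\bibitem[BFMOT13]{bfmot13}
A. Blokh, R. Fokkink, J. Mayer, L. Oversteegen, E. Tymchatyn,
\emph{Fixed point theorems for plane continua with applications},
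Mem. Amer. Math. Soc. \textbf{224} (2013), no. 1053.

\bibitem[BL02]{bl02}
A. Blokh, G. Levin,
\emph{An inequality for laminations, Julia sets and ``growing trees''},
Ergodic Theory Dynam. Systems \textbf{22} (2002), 63--97.

\bibitem[BOPT14]{bopt14}
A. Blokh, L. Oversteegen, R. Ptacek, V. Timorin,
\emph{Combinatorial models for spaces of cubic polynomials},
arXiv:1405.4287 (2014).

\bibitem[BOPT15]{bopt15}
A. Blokh, L. Oversteegen, R. Ptacek, V. Timorin,
\emph{The parameter space of cubic laminations with a fixed critical leaf},
arXiv:1501.05568 (2015).

\bibitem[BOPT17]{bopt17}
A. Blokh, L. Oversteegen, R. Ptacek, V. Timorin,
\emph{Combinatorial models for spaces of cubic polynomials},
C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 590--595.

\bibitem[BOPT19]{bopt19}
A. Blokh, L. Oversteegen, R. Ptacek, V. Timorin,
\emph{Models for spaces of dendritic polynomials},
Trans. Amer. Math. Soc. \textbf{372} (2019), 4829--4849.

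\bibitem[BOPT20]{bopt20}
A. Blokh, L. Oversteegen, R. Ptacek, V. Timorin,
\emph{Laminational models for some spaces of polynomials of any degree},
Mem. Amer. Math. Soc. \textbf{265} (2020), no. 1288.

\bibitem[BOT26]{bot26}
A. Blokh, L. Oversteegen, V. Timorin,
\emph{Limit cubic laminations}, arXiv:2607.26812 (2026).

\bibitem[BOTW25]{botw25}
A. Blokh, L. Oversteegen, V. Timorin, Y. Wang,
\emph{A model of the cubic connectedness locus},
Nonlinearity \textbf{38} (2025), 075014.

\bibitem[Dav86]{dav86}
R. Daverman, \emph{Decompositions of manifolds}, Academic Press, 1986.

\bibitem[DH85]{dh}
A. Douady, J. H. Hubbard,
\emph{\'Etude dynamique des polyn\^omes complexes I, II},
Publ. Math. Orsay 84-02 (1984), 85-04 (1985).

\bibitem[GM93]{gm93}
L. Goldberg, J. Milnor,
\emph{Fixed points of polynomial maps. II. Fixed point portraits},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 51--98.

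\bibitem[Kiw04]{kiw04}
J. Kiwi,
\emph{Real laminations and the topological dynamics of complex polynomials},
Adv. Math. \textbf{184} (2004), 207--267.

\bibitem[Kiw05]{kiw05}
J. Kiwi,
\emph{Combinatorial continuity in complex polynomial dynamics},
Proc. London Math. Soc. (3) \textbf{91} (2005), 215--248.

\bibitem[Mil06]{mil06}
J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed.,
Princeton University Press, 2006.

\bibitem[Nad92]{nad92}
S. Nadler, \emph{Continuum theory: an introduction}, Marcel Dekker, 1992.

\bibitem[Thu85]{thu85}
W. Thurston,
\emph{On the geometry and dynamics of iterated rational maps} (1985), in:
Complex dynamics: families and friends, A K Peters, 2009, 3--137.

\end{thebibliography}

\end{document}
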